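\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\title{A short proof that smoothed stadia have stable periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bunimovich and Grigo showed that making the boundary of the stadium $C^2$
creates elliptic periodic orbits, and that for an open set of smoothenings there
is a nonlinearly stable periodic orbit for every length of the straight sides.
We give short proofs of all three of their main theorems. For long tables the
return map is written as a product of two involutions. After a rescaling, a
single cubic term dominates its first Birkhoff coefficient, so this coefficient
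never has to be computed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Lazutkin proved in 1973 \cite{La} that a sufficiently smooth billiard table of
positive curvature has caustics near its boundary, which rules out ergodicity.
Douady \cite{Do} later showed that six derivatives suffice. In 1974 Bunimovich
\cite{B74,B79} found convex tables whose billiards are hyperbolic and ergodic.
The best known is the stadium. Its curvature jumps where the semicircles meet
the straight sides, and one may ask whether chaos survives when these jumps are
smoothed out.

Bunimovich and Grigo \cite{BG} showed that elliptic periodic orbits then appear,
both for short and for arbitrarily long straight sides. For an open set of
smoothenings they obtained a nonlinearly stable orbit for every length of the
sides. Their proof expands the billiard map to third order, derives the
relations among the Taylor coefficients of a passage through a curved end, and
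inserts the result into the explicit formula for the first Birkhoff coefficient.
We know of no other proof. Their arguments have recently been applied to other
tables in \cite{Gr}.

The present paper proves the same theorems without these computations. Up to
symmetries, a passage through a curved end and a flight across the table are
both involutions on the space of rays. Their product has trace
$\pm(2-c\Lambda)$, where $c$ measures how strongly the end focuses a parallel
beam and $\Lambda$ is essentially the length of the flight. Elliptic orbits are
then found by the intermediate value theorem. When $c/\Lambda$ is small, the
rescaled return map has just one large nonlinear term, and this term is cubic.
One estimate therefore gives nonlinear stability both for long and for bounded
tables. The theorem on very short tables reduces to a single scalar equation.

The orbits we use are of the types found in \cite{BG}. From there and from
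\cite{BG10} we also take the idea of looking near a passage that turns a
parallel beam into a parallel beam. Making the intervals of stability overlap by
a choice of the derivative of the curvature is likewise an idea of \cite{BG}.
Similar symmetric orbits were studied earlier in the elliptical stadium
\cite{CMKP,KP1}. Factoring a reversible map into involutions is classical, see
\cite{De}, and so are the coordinates on rays, see \cite{Ta} and, for the use of
the support function, \cite{BM}. Adjusting the twist through a fourth derivative
of the boundary appears in \cite{DKP,BG10}. Rescaling a return map to find
islands is a familiar device, used for instance in \cite{TR}.

Section~\ref{s:setup} states the results and fixes the coordinates.
Section~\ref{s:small} treats small separations. Section~\ref{s:large} contains
the return maps and their stability, and Section~\ref{s:proofs} deduces the
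theorems on large and on arbitrary separations. Section~\ref{s:concl} has some
closing remarks. The appendix recalls what we need about normal forms, including
Moser's twist theorem, the only deep result that we quote.

\section{Setup and Main Results}
\label{s:setup}

Write $u(\varphi)=(\cos\varphi,\sin\varphi)$. A \emph{smoothening} of the
semicircle is a convex $C^2$ arc $\Gamma$, symmetric about the horizontal axis,
which consists of the circular arc $\{u(\psi):|\psi|\le\pi/2-\alpha\}$ and two
\emph{new arcs} of length $\ell$. Along each new arc the tangent turns by
$\alpha$, and the curvature $\kappa\ge0$ vanishes at the endpoints of $\Gamma$.
The smoothening is \emph{short} if $\alpha$ and $\ell$ are small. We call
$A=(1,0)$ the \emph{apex}. The open vertical segment between the endpoints is
the \emph{mouth}, and $W$ is its length.

Joining $\Gamma$ to a mirror copy by two horizontal segments of length $L\ge0$
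gives a \emph{$C^2$-stadium} with \emph{separation} $L$. Its vertical axis of
symmetry is the line $Z_1=-D$, where $D=D_0+L/2$ and $D_0$ depends only on
$\Gamma$. The two curved ends are the \emph{caps}, and the rectangle between
them is the \emph{channel}.

A periodic orbit is \emph{elliptic} if the trace of its monodromy matrix lies in
$(-2,2)$. As in \cite{BG}, it is \emph{nonlinearly stable} if moreover it has no
resonance of order at most four and its first Birkhoff coefficient is not zero.
For $\Gamma\in C^5$ such an orbit is Lyapunov stable; see the appendix.

\subsection{The three theorems}

For the first theorem fix a continuous non-increasing function $h$ on $[0,1]$
with $h(0)=1$, $h(1)=0$ and $h(\zeta)<1$ for $\zeta>0$. Let the new arcs have
curvature $h(\zeta)$ at arc length $\zeta\ell$ from the circular part, so that
$\ell=\alpha/\int_0^1h$. The non-degeneracy condition of \cite{BG} asks for an
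integer $m\ge1$ such that, with $\beta=1-\frac1{2m}$,
\begin{equation}\tag{C}\label{C}
  \int_0^1h>\beta,\qquad\text{and}\qquad
  h(\zeta)\ne1-\frac1{4m}\ \text{ if }\ 0<\zeta<1,\ \int_\zeta^1h=\beta(1-\zeta).
\end{equation}
Here $m$ is the $n_*+1$ of \cite{BG}. The factor $1-\zeta$ is missing from the
display of the condition there, but it is present in the proof. For $m=1$ the
first inequality says that $\ell<2\alpha$.

\begin{theorem}[Short separations]\label{t:short}
Let $h$ satisfy \eqref{C}. If $\alpha$ is sufficiently small and
$0\le L\le\alpha^2$, then the $C^2$-stadium has an elliptic periodic orbit of
period $4m$.
\end{theorem}

\begin{theorem}[Large separations]\label{t:large}
$ $
\begin{enumerate}[(i)]
\item Let $\Gamma$ be a sufficiently short $C^3$ smoothening; it is enough that
$\alpha\le1/7$ and $\ell\le2(1-\sin\alpha)$. There are $a,b,\delta>0$ and
$N\in\mathbb N$ such that the $C^2$-stadium has an elliptic periodic orbit
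whenever
\[
  L\in\bigcup_{n\ge N}[a+nb,\,a+nb+\delta].
\]
\item There is a $C^5$-open set of smoothenings, containing arbitrarily short
ones, each of which gives a nonlinearly stable periodic orbit for all
sufficiently large $L$.
\end{enumerate}
\end{theorem}

In \cite{BG} part (i) is derived, for $C^5$ curves, from a result with two
non-degeneracy conditions on the derivatives of the curvature. No such condition
enters our proof. Part (ii) is contained in the last theorem.

\begin{theorem}[All separations]\label{t:all}
There is a $C^5$-open set $\mathcal G$ of smoothenings, containing arbitrarily
short ones, such that for every $\Gamma\in\mathcal G$ and every $L\ge0$ the
$C^2$-stadium has a nonlinearly stable periodic orbit.
\end{theorem}

\subsection{Rays and reflections}

The \emph{ray} $(p,\varphi)$ is the line $\{Z:Z\cdot u(\varphi)=p\}$, travelled
in the direction $u(\varphi-\pi/2)$. Parametrize the boundary counterclockwise
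by arc length as $Z(s)$, with outer normal $u(\psi)$, so that
$d\psi=\kappa\,ds$. Reflection at $Z(s)$ sends an arriving ray $(p^-,\varphi^-)$
to a leaving ray $(p,\varphi)$, where $\varphi^-=\psi+\vartheta$ and
$\varphi=\psi-\vartheta$ for some $\vartheta\in(0,\pi)$. Differentiating
$\varphi^-+\varphi=2\psi$, $p^-=Z\cdot u(\varphi^-)$ and $p=Z\cdot u(\varphi)$
gives
\begin{equation}\label{e:refl}
\begin{gathered}
  d\varphi^-+d\varphi=2\kappa\,ds,\\
  dp^-=\sin\vartheta\,ds+w^-d\varphi^-,\qquad
  dp=-\sin\vartheta\,ds+w\,d\varphi,
\end{gathered}
\end{equation}
where $w^-=Z\cdot u(\varphi^-+\pi/2)$ and $w=Z\cdot u(\varphi+\pi/2)$. In
particular, reflections preserve $dp\wedge d\varphi$. At a point where the
boundary is tangent to the unit circle we have $p^-=p=\cos\vartheta$ and
$w=-w^-=\sin\vartheta$.

Reflection in the unit circle is the map
$(p,\varphi)\mapsto(p,\varphi-2\arccos p)$. Hence the rays
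\begin{equation}\label{e:mray}
  p=\cos\gamma,\qquad\varphi=(2m-1)\gamma,
\end{equation}
which we call \emph{$m$-rays}, hit the circle successively at the polar angles
$(2m-2)\gamma,\dots,2\gamma,0$. Their $m$-th reflection is at the apex. Along
the family of $m$-rays
\begin{equation}\label{e:nu}
  dp=-\nu\,d\varphi,\qquad\nu=\frac{\sin\gamma}{2m-1}.
\end{equation}

\section{Elliptic Orbits for Small Separations}
\label{s:small}

We look for an orbit close to a regular $4m$-gon that passes through both apexes
and hits each new arc of the right cap once.

\begin{proof}[Proof of Theorem~\ref{t:short}]
All limits are taken as $\alpha\to0$, uniformly in $0\le L\le\alpha^2$.

\emph{Existence.} The $m$-ray with $\gamma=\pi/(4m)$ passes through $(0,1)$.
There $\cos\varphi=\sin\gamma$ and $w+\nu=\beta^{-1}\sin\gamma$. Apply the
implicit function theorem to $Z\cdot u(\varphi)=\cos\frac{\varphi}{2m-1}$. It
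shows that each $Z$ near $(0,1)$ lies on a nearby $m$-ray, whose angle
$\varphi=\Phi(Z)$ is smooth in $Z$ and satisfies
\[
  \partial_1\Phi(0,1)=-\frac{\cos\varphi}{w+\nu}=-\beta.
\]
Let $Z$ be the point with parameter $\zeta$ on the upper new arc, and let $Z^*$
be its mirror image in the vertical axis of the table. By symmetry, a trajectory
from the left apex arrives at $Z$ with $\varphi^-=\pi-\Phi(Z^*)$. It continues
to the right apex if $\varphi^-+\Phi(Z)=2\psi$, that is, if
\[
  \tfrac\pi2-\psi=\tfrac12\bigl(\Phi(Z^*)-\Phi(Z)\bigr).
\]
In that case this path and its mirror image in the horizontal axis form an orbit
of period $4m$. For small $\alpha$ all its reflections, other than those at $Z$
and at the point below it, do lie on the circular parts.

The left side of the equation equals $\ell\int_\zeta^1h$. Also
$\frac12|Z-Z^*|=\ell(1-\zeta+o(1))$. After division by $\ell$ the equation
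therefore reads
\[
  F(\zeta):=\int_\zeta^1h-\beta(1-\zeta)=o(1),
\]
with an error that is continuous and uniform in $\zeta$. The function $F$ is
convex, since $F'=\beta-h$. Moreover $F(0)>0=F(1)$ and $F'(1)>0$. So $F$ has a
zero $\zeta_*\in(0,1)$ with $F'(\zeta_*)<0$, and by the intermediate value
theorem the equation has a solution $\zeta=\zeta_*+o(1)$. The number
$h_*=h(\zeta_*)$ satisfies $\beta<h_*<1$.

\emph{Ellipticity.} The monodromy matrix depends continuously on the points,
angles and curvatures at the reflections. We may thus compute its limit on the
regular $4m$-gon in the unit circle, with curvature $h_*$ at two opposite
vertices and $1$ at the others. Write $p=\cos\gamma$ for each ray. Then
\eqref{e:refl} gives $d\varphi^-=ds+d\gamma^-$ and $d\varphi=ds-d\gamma$. So a
reflection adds $2(1-\kappa)\,ds$ to $d\gamma$, and a flight adds $-2\,d\gamma$
to $ds$. The limit is therefore $M^2$, where
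\[
  M=\begin{pmatrix}1&-4m\\0&1\end{pmatrix}
    \begin{pmatrix}1&0\\2(1-h_*)&1\end{pmatrix},
  \qquad\tr M=2-8m(1-h_*).
\]
From $\beta<h_*<1$ we get $|\tr M|<2$, and \eqref{C} gives $\tr M\ne0$. Hence
$\tr M^2=(\tr M)^2-2$ lies in $(-2,2)$.
\end{proof}

\section{Elliptic Orbits for Large Separations}
\label{s:large}

In this section $\Gamma$ is of class $C^3$, and in Section~\ref{s:nonlinear} of
class $C^5$. Along with the orbits needed for long tables we treat the
horizontal orbits needed for bounded ones, as the argument is the same.

\subsection{Symmetric passages and return maps}

A \emph{passage} is a piece of trajectory that enters the right cap through the
mouth, makes $2m+1$ reflections, and leaves through the mouth. We write its
incoming ray as $(p^-,\varphi^-)=(x,y+\pi/2)$, so that $u(y)$ is the direction
of motion. A passage is \emph{symmetric} if its middle reflection is at the
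apex. The symmetric passages are parametrized by the angle of that reflection.
We call a family of them \emph{regular} if $dy\ne0$ along it. Its incoming rays
then form a graph $x=f(y)$, and we use the coordinates
\[
  X=x-f(y),\qquad y.
\]

The map $\iota(p,\varphi)=(p,-\varphi)$ mirrors a ray in the horizontal axis and
reverses it. Near a regular family, let $J$ send the incoming ray of a passage
to $\iota$ of its outgoing ray. A mirrored and reversed passage is again a
passage, so $J$ is an involution. It reverses $dX\wedge dy$ and fixes every
point of the line $X=0$. Hence
\begin{equation}\label{e:c}
  \mathrm DJ(0,y)=\begin{pmatrix}-1&0\\-c(y)&1\end{pmatrix}
\end{equation}
for a $C^1$ function $c$. If $\Gamma\in C^r$, then $J$ and $f$ are $C^{r-1}$.
They persist under small symmetric $C^r$ perturbations of $\Gamma$ and vary
continuously in $C^{r-1}$.

Suppose that the first reflection, a map $B$ on rays, sends the incoming ray of
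a symmetric passage to an $m$-ray, and that the next $2m-1$ reflections are
interior to the circular part. The last reflection is $\iota B^{-1}\iota$, and
so
\begin{equation}\label{e:J0}
  J=B^{-1}J_0B,\qquad
  J_0(p,\varphi)=\bigl(p,\;2(2m-1)\arccos p-\varphi\bigr).
\end{equation}

\begin{lemma}[Focusing of a cap]\label{l:focus}
In this situation let $Z,s,\kappa,\vartheta,w,\varphi$ refer to the first
reflection, and put $g=2\kappa w/\sin\vartheta-1$. Suppose that $g=0$ for one
symmetric passage. Then the nearby symmetric passages form a regular family,
along which
\[
  \frac{dy}{d\varphi}>0,\qquad\frac{ds}{d\varphi}>0,\qquad
  c=\frac{2g}{\nu}\,\frac{dy}{d\varphi}.
\]
At the given passage, $f'(y)=w(w+\nu)/\nu-Z\cdot u(y)$.
\end{lemma}

\begin{proof}
Eliminating $ds$ from \eqref{e:refl} gives
\begin{equation}\label{e:dy}
  dy=g\,d\varphi-\frac{2\kappa}{\sin\vartheta}\,dp.
\end{equation}
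If $g=0$, then $w>0$ and $2\kappa/\sin\vartheta=1/w$. By \eqref{e:nu} we then
have $dy/d\varphi=\nu/w$ and $\sin\vartheta\,ds/d\varphi=w+\nu$ along the
$m$-rays. Together with $dx=\sin\vartheta\,ds-Z\cdot u(y)\,dy$, this proves
everything except the formula for $c$.

Use $B$ to regard $X$ and $y$ as functions of $(p,\varphi)$. The vector
$v=\partial_\varphi-\nu\partial_p$ is tangent to the curve of $m$-rays, so
$dX(v)=0$. Evaluating $dX\wedge dy=dp\wedge d\varphi$ on $(\partial_\varphi,v)$
gives $dX(\partial_\varphi)\,dy(v)=\nu$. Next, $J_0$ sends $\partial_\varphi$ to
$-\partial_\varphi$, and $dy(\partial_\varphi)=g$. So the second row of
\eqref{e:c} gives $-g=g-c\,dX(\partial_\varphi)$. Thus $c=2g\,dy(v)/\nu$.
\end{proof}

There are two ways to close up a symmetric passage.

\begin{lemma}[Return maps]\label{l:return}
Let a regular family contain a passage with direction $y_0$. Assume one of the
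following.
\begin{enumerate}[(a)]
\item \emph{(Oblique case.)} For some integer $k$ the function
$S(y)=2D\sin y-kW\cos y-2f(y)$ vanishes at $y_0$.
\item \emph{(Horizontal case.)} $y_0=0$. In this case put
$S(y)=2D\sin y-f(y)+f(-y)$.
\end{enumerate}
Then the passage is part of a periodic orbit with Poincar\'e map $T^2$, where
\begin{equation}\label{e:T}
  T(X,y)=\pm\bigl(S(y_1)-X_1,\;y_1\bigr),\qquad(X_1,y_1)=J(X,y),
\end{equation}
with the sign $+$ in case (a) and $-$ in case (b). Put $\Lambda=S'(y_0)$ and
$c=c(y_0)$. If
\begin{equation}\label{e:ell}
  0<c\Lambda\le\tfrac12,
\end{equation}
then the orbit is elliptic and has no resonance of order at most four.
\end{lemma}

\begin{proof}
Let $(x_1,y_1)$ be the image of an incoming ray under $J$. Up to the horizontal
symmetry, the particle leaves the cap backwards along this ray.

In case (a), unfold the channel by reflections in its walls, so that the
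particle moves on a straight line. The half-turn about $(-D,-kW/2)$ preserves
the unfolded table and takes a copy of the left cap to the right cap. It takes
the line of motion to the ray with coordinates
$(x,y)=(2D\sin y_1-kW\cos y_1-x_1,\,y_1)$. In case (b), the reflection in the
vertical axis of the table takes the line of motion to
$(x,y)=(x_1-2D\sin y_1,\,-y_1)$. In the coordinates $(X,y)$ these two formulas
are \eqref{e:T}.

In both cases $T$ fixes $(0,y_0)$. So this trajectory and its neighbours do
enter the left cap through its mouth, and $T$ gives the next incoming ray up to
a fixed symmetry of the table. That symmetry is an involution and commutes with
the dynamics, so the Poincar\'e map is $T^2$.

By \eqref{e:c}, $\tr\mathrm DT(0,y_0)=\pm(2-c\Lambda)$. Under \eqref{e:ell} we
have $2-c\Lambda=2\cos\theta$ with $0<\theta<\pi/4$, and the multipliers of the
orbit are $e^{2i\theta}$ and $e^{-2i\theta}$.
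\end{proof}

\subsection{Linear stability}

In the oblique case $S(y)=W\cos y\,(K(y)-k)$, where
\[
  K(y)=\frac2W\Bigl(D\tan y-\frac{f(y)}{\cos y}\Bigr).
\]
So a symmetric passage closes up whenever $K(y)$ is an integer.

\begin{proposition}[Long channels]\label{p:long}
Let a regular family be defined over
$I=[y_*-\eta,y_*]\subset(-\pi/2,\pi/2)$, and suppose that
\[
  0<c(y)\le\mu\,(y_*-y)\qquad\text{for }y_*-\eta\le y<y_*.
\]
Put $r=\min\{1,1/(4\mu W)\}$. If $D$ is large and $0<K(y_*)-k\le r$ for an
integer $k$, then the family contains an oblique orbit satisfying \eqref{e:ell}
and $\Lambda\ge D$. How large $D$ must be depends only on upper bounds for
$1/\eta$, $W$, $\max_I(1/\cos y)$ and $\|f\|_{C^1(I)}$.
\end{proposition}

\begin{proof}
On $I$ we have $WK'(y)=2D/\cos^2y+O(1)\ge D$. Hence $K(y_0)=k$ for some
$y_0\in I$ with $0<y_*-y_0\le W/D$. At this point
\[
  \Lambda=W\cos y_0\,K'(y_0)=2D/\cos y_0+O(1)\ge D.
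\]
For large $D$ we also have $K'\ge\frac12K'(y_0)$ on $[y_0,y_*]$. Therefore
\[
  0<c\Lambda\le\mu W\,(y_*-y_0)K'(y_0)\le2\mu W\bigl(K(y_*)-k\bigr)\le\tfrac12.
  \qedhere
\]
\end{proof}

\subsection{Nonlinear stability}
\label{s:nonlinear}

Let $q(y_0)$ be the coefficient of $X^3$ in the Taylor expansion of the second
component of $J$ at $(0,y_0)$.

\begin{proposition}[One term dominates the twist]\label{p:twist}
For every $C$ there is $\varepsilon>0$ with the following property. Consider an
orbit as in Lemma~\ref{l:return} that satisfies \eqref{e:ell}. Suppose that $C$
bounds $1/|\Lambda|$, $1/|q(y_0)|$, and the derivatives of order $0$ to $3$ of
$J$ at $(0,y_0)$ and of $f$ at $y_0$. If the orbit is oblique and
$|\Lambda|\ge1/\varepsilon$, or horizontal and $|c|\le\varepsilon$, then it is
nonlinearly stable.
\end{proposition}

\begin{proof}
All bounds below depend only on $C$. In the oblique case $S''+S=-2(f''+f)$, and
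in the horizontal case the same holds with $f$ replaced by its odd part. So
$S''(y_0)$ and $S'''(y_0)$ are $O(|\Lambda|)$.

Let $Q(X,y-y_0)$ be the quadratic part of $y_1$, and let $e$ be the coefficient
of $X^2$ in $X_1$. The coefficient of $X^2$ in the second component of
$J\circ J=\mathrm{id}$ is $Q(1,0)-ce+Q(-1,-c)=0$. Hence
\begin{equation}\label{e:Q}
  Q(1,0)=O(|c|).
\end{equation}

Put $t=c\Lambda$ and $\sigma=\sqrt t/\Lambda$. Then $|\sigma|\le C$ and
$\Lambda\sigma=c/\sigma=\sqrt t$. We rescale by $y=y_0+\sigma Y$ and look at the
terms of degree two and three.
\begin{itemize}
\item In $S(y_0+\sigma Y)=\sqrt t\,Y+\cdots$ their coefficients are bounded,
because $\Lambda\sigma^2$ and $\Lambda\sigma^3$ are.
\item In $X_1$ they are bounded, because $\sigma$ is.
\item In $Y_1$ only the coefficients of $X^2$ and $X^3$ are divided by $\sigma$.
The first remains bounded by \eqref{e:Q}. The second becomes $q/\sigma$.
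\end{itemize}
Consequently
\[
  T(X,Y)=\pm\begin{pmatrix}1-t&\sqrt t\\-\sqrt t&1\end{pmatrix}
  \begin{pmatrix}X\\Y+(q/\sigma)X^3\end{pmatrix}+R(X,Y)+O(|X|^4+|Y|^4),
\]
where $R$ consists of quadratic and cubic terms with bounded coefficients. The
size of the last term plays no role.

Since $\sqrt t=2\sin(\theta/2)$, the matrix multiplies $z=X-ie^{-i\theta/2}Y$ by
$e^{i\theta}$. For $0<\theta<\pi/4$ this linear change of coordinates and its
inverse are bounded, and
\[
  X=\frac{e^{i\theta/2}z+e^{-i\theta/2}\bar z}{2\cos(\theta/2)}.
\]
Thus in the coordinate $z$ the map $T$ has multiplier $\lambda=\pm e^{i\theta}$
and bounded quadratic coefficients, while the coefficient of $z^2\bar z$ has
modulus at least $3|q|/(8|\sigma|)-O(1)$.

We have $\lambda^4\neq1$. The number $\min\{|\lambda-1|,|\lambda^3-1|\}$ equals
$\sqrt t$ in the oblique case and exceeds $1/2$ in the horizontal case. By
Lemma~\ref{l:normal}, the first Birkhoff coefficient of $T$ is a nonzero
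multiple of a number whose modulus is at least
\[
  \frac1{\sqrt t}\Bigl(\frac38\,|q|\,|\Lambda|-O(1)\Bigr)
  \qquad\text{or}\qquad
  \frac38\,|q|\sqrt{\Lambda/c}-O(1),
\]
respectively. For small $\varepsilon$ this is positive. The first Birkhoff
coefficient of $T^2$ is twice that of $T$.
\end{proof}

\section{Proofs of Theorem~\ref{t:large} and Theorem~\ref{t:all}}
\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:large}(i)]
We take $m=1$. Let $Z=(Z_1,Z_2)$ be a point of the upper new arc other than the
endpoint of $\Gamma$. The chord from $Z$ to $A$ is a $1$-ray. We first check
that it belongs to a symmetric passage.

The chord descends at the angle $\omega$ given by $\tan\omega=Z_2/(1-Z_1)$.
Since $Z_2\ge\cos\alpha$ and $1-\sin\alpha\le1-Z_1\le3(1-\sin\alpha)$, we have
$\omega\ge\arctan\frac13>2\alpha$. The ray that is reflected into this chord has
direction $y=\omega-2(\pi/2-\psi)\in(0,\omega]$. Followed backwards from $Z$, it
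descends by less than $\ell\tan\omega\le2Z_2$ before it reaches the line of the
mouth. So it crosses the mouth, and by convexity it does not meet $\Gamma$ on
the way.

The function $g$ of Lemma~\ref{l:focus} is continuous on the closed new arc. It
equals $1$ where this arc meets the circular part, and $-1$ at the endpoint,
where $\kappa=0$. Take the first zero of $g$ after the circular part, and let
$y_*\in(0,\pi/2)$ be the direction of the corresponding passage. By
Lemma~\ref{l:focus}, $c(y_*)=0$ and $c>0$ immediately to the left of $y_*$. As
$c$ is $C^1$, Proposition~\ref{p:long} applies with some $\mu$ and $\eta$.

Finally, $K(y_*)=L/b+\mathrm{const}$ with $b=W\cot y_*>0$. As $k$ varies, the
conditions $r/2\le K(y_*)-k\le r$ define intervals of values of $L$ with spacing
$b$ and length $\delta=rb/2$. For large $k$, each such $L$ gives an elliptic
orbit.
\end{proof}

For Theorem~\ref{t:all} we modify the circle near points at which a horizontal
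ray begins a symmetric passage. Put
\[
  \gamma_m=\frac{\pi}{4m+2},\qquad\psi_m=\frac\pi2-\gamma_m,\qquad
  P_m=u(\psi_m),\qquad d_m=(2m-1)\sin\gamma_m.
\]
The horizontal ray arriving at $P_m$ is reflected by the circle into the $m$-ray
with $\gamma=\gamma_m$. The sequence $d_m$ is strictly increasing, because both
$\frac{2m-1}{2m+1}$ and $(2m+1)\sin\gamma_m$ are.

\begin{lemma}[Local modification]\label{l:mod}
The circle can be changed in arbitrarily small neighbourhoods of $P_m$ and of
its mirror image, remaining smooth, symmetric, positively curved and tangent to
the circle at $P_m$, so that the horizontal passage through $P_m$ lies in a
regular family with
\[
  c(0)=0,\qquad c'(0)=-\tfrac1{20},\qquad q(0)\ne0,\qquad f'(0)=d_m.
\]
A further change in the same neighbourhoods, arbitrarily small in $C^5$, gives
$c(0)$ either sign.
\end{lemma}

\begin{proof}
We use the curve $Z=Hu(\psi)+H'u(\psi+\pi/2)$ with support function
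\[
  H(\psi_m+v)=1+\chi(v/\epsilon)\bigl(\tfrac12v^2+a_3v^3+a_4v^4\bigr).
\]
Here $\chi(v)=\chi_0(\tau\log|v|)$, and $\chi_0\colon\mathbb R\to[0,1]$ is
smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Fix $\tau>0$
so small that $(\frac12v^2\chi)''=\chi+O(\tau)\ge-\frac12$. For any $a_3,a_4$
the radius of curvature $H+H''\ge\frac12-O(\epsilon)$ is then positive for small
$\epsilon$. The four numbers in the lemma do not depend on $\epsilon$.

At $P_m$ we have $\kappa=\frac12$ and $w=\sin\vartheta=\sin\gamma_m$, so
$g=2\kappa-1=0$. Lemma~\ref{l:focus} gives regularity, $c(0)=0$, and
$f'(0)=2m\sin\gamma_m-\sin\gamma_m=d_m$. Multiplying $H-1$ by a factor close to
$1$ keeps the passage and moves $\kappa$ to either side of $\frac12$. By the
formula for $c$, whose derivation used only regularity, this gives $c(0)$ either
sign.

\emph{Choice of $a_3$.} By Lemma~\ref{l:focus}, $c'(0)=(2/\nu)\,dg/d\varphi$.
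The first derivatives of $s$, $w$ and $\vartheta$ along the family are
determined by the position, tangent and curvature at $P_m$, and
$ds/d\varphi\ne0$. On the other hand $d\kappa/d\psi=-\frac32a_3$ at $P_m$. So
$c'(0)$ is a non-constant affine function of $a_3$ and does not depend on $a_4$.
Choose $a_3$ so that $c'(0)=-\frac1{20}$.

\emph{Choice of $a_4$.} The horizontal beam $y=0$ is reflected into the rays
\[
  p=H(\psi)\cos\vartheta-H'(\psi)\sin\vartheta,\qquad
  \psi=\tfrac\pi4+\tfrac\varphi2,\quad\vartheta=\tfrac\pi4-\tfrac\varphi2.
\]
With $\xi=\varphi-(2m-1)\gamma_m$ this reads
$p(\xi)=p_0+p_2\xi^2+p_3\xi^3+O(\xi^4)$. There is no linear term, by
\eqref{e:dy}. The coefficient $p_2$ does not depend on $a_4$, and $p_3$ depends
on it only through the summand $-\frac12a_4\sin\gamma_m$.

The map $J_0$ of \eqref{e:J0} keeps $p$ and replaces $\xi$ by
$\tilde\xi=-\xi-(2p_2/\nu)\xi^2+O(\xi^3)$. So the image ray misses the reflected
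beam, in the coordinate $p$, by
\[
  p(\xi)-p(\tilde\xi)=(2p_3-4p_2^2/\nu)\,\xi^3+O(\xi^4).
\]
The function $y$ vanishes on the reflected beam, and
$\partial y/\partial p\ne0$ by \eqref{e:dy}. Also
$X=\xi\sin\gamma_m+O(\xi^2)$ on the beam, by \eqref{e:refl}. Hence $q(0)$ is a
nonzero multiple of $2p_3-4p_2^2/\nu$, which vanishes for only one value of
$a_4$.
\end{proof}

For a horizontal orbit $\Lambda=2(D-f'(0))$. This changes sign as $L$ grows, so
one such orbit cannot satisfy \eqref{e:ell} for all bounded $L$. We therefore
use two of them.

\begin{proof}[Proof of Theorem~\ref{t:all} and of Theorem~\ref{t:large}(ii)]
Fix a large $m$, and apply Lemma~\ref{l:mod} in small disjoint neighbourhoods of
$P_m$ and $P_{m+1}$. Replace the parts of the semicircle with
$|\psi|>\pi/2-\gamma_{m+1}/2$ by smoothly attached convex arcs of length at most
$\gamma_{m+1}$ that end with horizontal tangent and zero curvature. The result
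is a $C^\infty$ smoothening $\Gamma_0$ with $\alpha=2\gamma_m$, $\ell=O(1/m)$
and $W<3$. Since $3\gamma_{m+1}>\alpha$, the inner reflections of both
horizontal passages are interior to the circular part. So $\Gamma_0$ has two
regular families as in Lemma~\ref{l:mod}. We label their data by $j=m,m+1$.

By continuity there are a small $\eta>0$ and a $C^5$ neighbourhood $U$ of
$\Gamma_0$ such that the following hold for all $\Gamma\in U$.
\begin{itemize}
\item Both families are regular over $[-2\eta,2\eta]$. Along them $1/|q_j|$ and
the derivatives of $J_j$ and $f_j$ up to order three are uniformly bounded.
\item $W<3$, the number $D_0$ is uniformly bounded, and
$|f_j'(0)-d_j|<\frac14(d_{m+1}-d_m)$.
\item $-\frac1{12}\le c_m'<0$ on $[-2\eta,2\eta]$, and $c_m$ has a zero
$y_*\in[-\eta,\eta]$.
\end{itemize}

\emph{Large separations.} Proposition~\ref{p:long} applies to the family $j=m$
with $\mu=\frac1{12}$. Then $r=1$, so a suitable integer $k$ exists for every
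$D$. Together with Proposition~\ref{p:twist}, this gives a number $D_1$,
independent of $\Gamma\in U$, such that there is a nonlinearly stable oblique
orbit for every $D\ge D_1$.

\emph{Bounded separations.} Let $D_0\le D\le D_1$. If
$D\ge\frac12(d_m+d_{m+1})$, take the horizontal orbit of the family $j=m$; it
has $\Lambda>0$. Otherwise take that of the family $j=m+1$; it has $\Lambda<0$.
In both cases $|\Lambda|$ is uniformly bounded and at least
$\frac12(d_{m+1}-d_m)$. By Proposition~\ref{p:twist} there is therefore
$\varepsilon'>0$, independent of $D$ and $\Gamma$, such that this orbit
satisfies \eqref{e:ell} and is nonlinearly stable whenever $\Gamma$ belongs to
\[
  \mathcal G_m=\{\Gamma\in U:\ 0<c_m(0)<\varepsilon',\ \
  -\varepsilon'<c_{m+1}(0)<0\}.
\]

The set $\mathcal G_m$ is open. By the last assertion of Lemma~\ref{l:mod} it
contains smoothenings with $\alpha,\ell=O(1/m)$. The union $\mathcal G$ of the
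sets $\mathcal G_m$ over all large $m$ has the required properties.
\end{proof}

\section{Conclusions}
\label{s:concl}

In the proof of Theorem~\ref{t:large}(i) the $C^2$ smoothness of the table is
what forces the function $g$ to pass continuously from $1$ to $-1$. In the usual
stadium the curvature jumps, and $g$ has no zero. Near a zero of $g$, linear
stability depends only on the product $c\Lambda$, and nonlinear stability
follows once the single coefficient $q$ is not zero. Keeping $c\Lambda$ in
$(0,\frac12]$ excludes all resonances of order at most four, so no exceptional
values of $L$ arise in Theorem~\ref{t:all}. Like \cite{BG}, the argument does
not decide whether every smoothening has an elliptic orbit for every separation.

\appendix

\section{Some facts about the Birkhoff normal form}

Let $T$ be a $C^4$ area-preserving map of the plane which, in a linear complex
coordinate, has the form
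\[
  z\mapsto\lambda z+g_2(z)+g_3(z)+O(|z|^4),\qquad
  |\lambda|=1,\quad\lambda^3\ne1,\quad\lambda^4\ne1.
\]
Here $g_j$ is a homogeneous polynomial of degree $j$ in $z$ and $\bar z$. We use
two classical results; see \cite[Chapter~II]{Mo} and the account in
\cite[Section~2]{KP2}. First, an area-preserving change of coordinates tangent
to the identity brings $T$ to the normal form
$\zeta\mapsto\lambda\zeta e^{i\tau_1|\zeta|^2}+O(|\zeta|^4)$ with $\tau_1$ real.
Up to a nonzero factor, which depends on the normalization of $z$, the number
$\tau_1$ is the first Birkhoff coefficient. Second, by Moser's twist theorem, if
$\tau_1\ne0$ then the fixed point is surrounded by invariant curves and is
Lyapunov stable.

\begin{lemma}\label{l:normal}
Let $g_{21}$ be the coefficient of $z^2\bar z$ in $g_3$, and let $E$ bound the
coefficients of $g_2$. Then, with an absolute constant $C_0$,
\[
  |i\lambda\tau_1-g_{21}|\le\frac{C_0E^2}{\min\{|\lambda-1|,|\lambda^3-1|\}}.
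\]
\end{lemma}

\begin{proof}
Write the change of coordinates as $z=\zeta+h_2(\zeta)+h_3(\zeta)+\cdots$, with
$h_j$ homogeneous of degree $j$. The terms of degree two and three in the
conjugacy equation are
\begin{align*}
  h_2(\lambda\zeta)-\lambda h_2(\zeta)&=g_2(\zeta),\\
  h_3(\lambda\zeta)-\lambda h_3(\zeta)+i\lambda\tau_1\zeta^2\bar\zeta
  &=g_3(\zeta)+\mathrm Dg_2(\zeta)\,h_2(\zeta).
\end{align*}
By the first equation, the coefficients of $h_2$ are those of $g_2$ divided by
$\lambda^2-\lambda$, $1-\lambda$ and $\lambda^{-2}-\lambda$. In the second
equation $h_3$ contributes nothing to the coefficient of $\zeta^2\bar\zeta$.
Comparing these coefficients gives the estimate.
\end{proof}

\end{document}
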